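\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ci}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\FT}[1]{\widehat{#1}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\kint}{\int_{\Lambda_L^*}\!\rmd}
\newcommand{\tint}{\int_0^\infty\!\rmd}

\title{A short proof of thermalization in harmonic chains\\ with velocity flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Lukkarinen's theorem on the pinned harmonic chain
of $L$ particles with random velocity flips. The theorem states that, for
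arbitrary initial data, the average kinetic temperature equilibrates on the time
scale $L^2$ and follows a lattice diffusion equation at every site, with an error
of order $Lt^{-3/2}$. The original argument inverts a Laplace transform and
locates its poles uniformly in $L$. We replace that analysis by two contraction
estimates in the time variable, followed by one inequality which is applied
twice. All wave numbers are treated together. The proof also removes the
assumption of a large flip rate, and it needs only summable interactions which
connect the chain.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A harmonic chain carries energy ballistically and therefore violates Fourier's
law \cite{RLL67,BLR00}. Normal conduction can be restored by reversing the
velocity of each particle at independent Poissonian times. The resulting
\emph{velocity flip model} \cite{FFL94} conserves energy, and its second moments
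obey a closed linear equation. This makes it possible to ask how soon, and how
accurately, the heat equation describes a chain which starts far from local
equilibrium.

For pinned chains, Lukkarinen \cite[Theorem 4.4]{L14} answered this question for
the average kinetic temperature. He showed that the temperature at each site
approaches the energy density exponentially fast on the time scale $L^2$, and
that a lattice diffusion equation becomes accurate as soon as $t\gg L^{2/3}$.
The bounds depend on the initial state only through its mean energy. The goal of
the present note is a short, self-contained proof of this theorem.

Hydrodynamic limits for the model have been derived by several other methods.
Simon \cite{Simon13} used relative entropy, and Komorowski, Olla and Simon
\cite{KOS18} used Wigner functions, both for the unpinned chain. The pinned chain
with boundary driving is treated in \cite{KLO23}, and a law of large numbers for
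the periodic pinned chain was recently obtained in \cite{KOS26}. These results
concern profiles integrated against macroscopic test functions. The pointwise
bounds of \cite{L14} were applied to the full covariance matrix by Lukkarinen,
Marcozzi and Nota \cite{LMN16}, who take them as an input together with their
hypotheses. We are not aware of another proof of these bounds.

Our starting point is the renewal equation for the temperature found in
\cite{L14}. We also take from that paper the normalization identities for its
kernel and source, the definition of the diffusion operator, and the idea of
writing the loss of mass at a nonzero wave number as an integral of squares.
All of these facts are rederived below. The main work in \cite{L14} is to find
the zeros of $1-\FT p(\lambda,k)$, where $\FT p$ is the Laplace--Fourier transform
of the kernel. This involves separate estimates for small and large
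$\operatorname{Im}\lambda$, small and large $k$, and even and odd $Lk$, followed
by contour shifts and an expansion of the leading zero. We use instead the
following three steps.
\begin{enumerate}
\item At $k=0$, we subtract from the renewal equation a small multiple of its
time integral. The new kernel has $L^1$-norm below one, so a geometric series
gives exponential relaxation.
\item At any $k$, the $L^1$-norm of the original kernel is at most
$1-c\FT D(k)$, where $\FT D$ is the symbol of the diffusion operator. This gives
the right order for the decay rate, but with a prefactor $1/\FT D(k)$.
\item A comparison with the equation at $k=0$ yields an inequality which gains
one factor of $\FT D(k)$. Its first application removes the bad prefactor, and
its second gives the error bound.
\end{enumerate}
The conclusion of the first step is a uniform version of the classical renewal
theorem with an exponential rate; see \cite{Stone65}, and \cite{BCF17} for
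quantitative bounds obtained by coupling. Our subtraction is modelled on the
Doeblin-type arguments for kernels which dominate a multiple of their own tail,
as in \cite[Ch.~3]{Perthame07} and \cite{Gabriel18}. The present kernel need not
do so, but it suffices that the domination fails only by a small amount in $L^1$.
No result from these references is used in the proof.

The argument improves on the statement in \cite{L14} in two respects. The flip
rate may be any positive number, and the exponential decay and nondegeneracy of
the forces are relaxed to summability and connectedness. In addition, the initial
profile for the diffusion equation is simpler, and it is nonnegative. As in
\cite{L14}, only the \emph{average} temperature is considered.

Sec.~\ref{sec:model} defines the model and derives the renewal equation. The
theorem is stated and proved in Sec.~\ref{sec:Tprofile}, and
Sec.~\ref{sec:remarks} comments on its formulation. Three standard facts about
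scalar convolution equations are verified in Appendix~\ref{sec:volterra}.

\section{Velocity flips on a periodic lattice}
\label{sec:model}

Let $\Lambda_L:=\Z/L\Z$ and
$\Lambda_L^*:=\{n/L \mid n\in\Z,\ -L/2<n\le L/2\}$. We write
\begin{equation}
 \FT f(k):=\sum_{x\in\Lambda_L}f_x\,\rme^{-\ci2\pi kx}\,,\qquad
 \kint k\,\cdots:=\frac1L\sum_{k\in\Lambda_L^*}\cdots\,.
\end{equation}
The forces are given by a summable even function $\Phi:\Z\to\R$ whose Fourier
transform $\FT\Phi(k):=\sum_{x\in\Z}\Phi(x)\rme^{-\ci2\pi kx}$ is strictly
positive. On $\Lambda_L$ they act by convolution with
$\Phi_L(x):=\sum_{n\in\Z}\Phi(x+nL)$, that is, by multiplication with $\FT\Phi(k)$
for $k\in\Lambda_L^*$. This is the convention of \cite[Sec.~4]{L14}.

A configuration $X=(q,v)$ consists of the positions and velocities, and its
energy is $H_L(X):=\frac12(v\cdot v+q\cdot\Phi_Lq)$. Between flips, $\dot q=v$ and
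$\dot v=-\Phi_Lq$. Each $v_x$ changes its sign independently at rate
$\gamma/2>0$. We assume that $X(0)$ has finite second moments, denote
expectations by $\mean\cdot$, and set
\begin{equation}
 T_{t,x}:=\mean{v_x(t)^2}\,,\qquad E_L:=\mean{H_L(X(0))}\,,\qquad
 \mathcal E:=E_L/L\,.
\end{equation}

The flips damp $\mean{q_xv_y}$ at rate $\gamma$ and $\mean{v_xv_y}$, $x\ne y$, at
rate $2\gamma$, while they leave $\mean{v_x^2}$ unchanged. Hence
$\Gamma_t:=\mean{X(t)X(t)^T}$ satisfies
\begin{equation}\label{eq:cov}
 \partial_t\Gamma_t=B_L\Gamma_t+\Gamma_tB_L^T
 +2\gamma\begin{pmatrix}0&0\\0&\operatorname{diag}T_t\end{pmatrix},\qquad
 B_L:=\begin{pmatrix}0&1\\-\Phi_L&-\gamma\end{pmatrix}.
\end{equation}
(In the notation of \cite{L14}, $B_L=-M_\gamma^T$.) The Fourier transform
decomposes $B_L$ into the damped oscillators $B(\FT\Phi(k))$, where
\begin{equation}
 B(a):=\begin{pmatrix}0&1\\-a&-\gamma\end{pmatrix},\qquad
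 A_t(a):=\bigl(\rme^{tB(a)}\bigr)_{22}\,.
\end{equation}
We apply Duhamel's formula to \eqref{eq:cov} and read off the diagonal of the
velocity block, as in \cite{LMN16}. The result is the renewal equation
\cite[(4.2)]{L14},
\begin{equation}\label{eq:renewal}
 T_{t,x}=g_{t,x}+\int_0^t\!\rmd s\sum_{y\in\Lambda_L}p_{s,y}\,T_{t-s,x-y}\,.
\end{equation}
Here, with $\tilde v(t)$ denoting the velocity part of $\rme^{tB_L}X(0)$,
\begin{equation}\label{eq:gp}
 g_{t,x}:=\mean{\tilde v_x(t)^2}\,,\qquad
 p_{t,x}:=2\gamma\Bigl(\kint k\,\rme^{\ci2\pi kx}A_t(\FT\Phi(k))\Bigr)^2 .
\end{equation}
Both functions are nonnegative and continuous in $t$, and $p_{t,-x}=p_{t,x}$.

\section{Relaxation of the temperature profile}
\label{sec:Tprofile}

Our hypotheses are the following.

\begin{assumption}\label{th:assump}
The flip parameter $\gamma$ is positive, and $\Phi:\Z\to\R$ has these properties.
\begin{enumerate}
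\setlength{\itemsep}{0pt}
\item \emph{(summability and symmetry)} $\sum_x|\Phi(x)|<\infty$ and
$\Phi(-x)=\Phi(x)$.
\item \emph{(pinning)} $\min_k\FT\Phi(k)>0$.
\item \emph{(connectedness)} The support of $\Phi$ generates the group $\Z$.
\end{enumerate}
\end{assumption}

They follow from Assumptions 4.1 and 4.3 of \cite{L14}. The first two items are
contained in Assumption 4.1 there. The nondegeneracy condition in Assumption 4.3
requires in particular that
\begin{equation}
 \tint t\int_0^1\!\rmd k\,
 \Bigl(A_t\bigl(\FT\Phi(k+\tfrac{k_0}2)\bigr)
      -A_t\bigl(\FT\Phi(k-\tfrac{k_0}2)\bigr)\Bigr)^2>0
 \qquad\text{for }0<|k_0|\le\tfrac12\,.
\end{equation}
If the third item fails, then $\Phi$ is supported in $n\Z$ for some $n\ge2$. Thus
$\FT\Phi$ has period $1/n$, and the integral vanishes at $k_0=1/n$.

Define the jump rates, the diffusion operator and the initial profile by
\begin{equation}\label{eq:defs}
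 \tilde p_x:=\frac\gamma2\tint s\,p_{s,x}\,,\quad
 (Df)_x:=\sum_{y\in\Lambda_L}\tilde p_y(2f_x-f_{x+y}-f_{x-y})\,,\quad
 \tau_x:=\gamma\tint s\,g_{s,x}\,.
\end{equation}
Thus $\tau_x\ge0$ is the mean energy which the damped chain dissipates at the
site $x$. The rates $\tilde p_x\ge0$ and the operator $D$ are those of \cite{L14}.

\begin{theorem}\label{th:main}
Under Assumption \ref{th:assump} there are $C,d>0$ and $L_0$, depending only on
$\gamma$ and $\Phi$, with the following property. If $L\ge L_0$ and $X(0)$ has
finite second moments, then \eqref{eq:renewal} has exactly one continuous
solution, and for all $t>0$ and $x\in\Lambda_L$
\begin{align}
 |T_{t,x}-\mathcal E|&\le C\mathcal E\,
 \frac{\rme^{-dtL^{-2}}}{1-\rme^{-2dtL^{-2}}}\,,\label{eq:main1}\\
 \bigl|T_{t,x}-(\rme^{-tD}\tau)_x\bigr|&\le C\mathcal E\,L\,t^{-3/2}\,.
 \label{eq:main2}
\end{align}
\end{theorem}

At $t=0$ the bound \eqref{eq:main1} is infinite, so the theorem contains
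\cite[Theorem 4.4]{L14}. The remainder of this section is its proof. The letters
$C$ and $c$ denote positive constants which depend only on $\gamma$ and $\Phi$
and may change from line to line.

For continuous functions on $[0,\infty)$ and $\beta\ge0$ we write
\begin{gather*}
 (K*f)_t:=\int_0^t\!\rmd s\,K_sf_{t-s}\,,\qquad
 \bar f_t:=\int_t^\infty\!\rmd s\,f_s\,,\\
 \norm f_{\infty,\beta}:=\sup_{t\ge0}\rme^{\beta t}|f_t|\,,\qquad
 \norm f_{1,\beta}:=\tint t\,\rme^{\beta t}|f_t|\,.
\end{gather*}
In particular, $1*f=\bar f_0-\bar f$ for integrable $f$. We use three standard
facts, proved in Appendix~\ref{sec:volterra}.
\begin{itemize}
\item[(F1)] $\norm{K*f}_{\infty,\beta}\le\norm K_{1,\beta}\norm f_{\infty,\beta}$.
\item[(F2)] The equation $f=j+K*f$ has a unique continuous solution $f$. If
$\norm K_{1,\beta}<1$, then
$\norm f_{\infty,\beta}\le\norm j_{\infty,\beta}/(1-\norm K_{1,\beta})$.
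\item[(F3)] If $|K_t|\le M\rme^{-\delta_0t}$ with $\delta_0>0$, and
$\beta\le\delta_0/2$, then
$\norm K_{1,\beta}\le\norm K_{1,0}+4M\delta_0^{-2}\beta$.
\end{itemize}

We start with a single damped oscillator. Its stiffness ranges over the compact
interval $I:=[\min\FT\Phi,\max\FT\Phi]\subset(0,\infty)$.

\begin{lemma}\label{th:osc}
There are $\delta_0,s_0>0$ such that for all $a,b\in I$ and $t\ge0$:
\begin{enumerate}
\item $\norm{\rme^{tB(a)}}\le C\rme^{-\delta_0t}$ and
$|A_t(a)-A_t(b)|\le C|a-b|\,\rme^{-\delta_0t}$.
\item If $t\le s_0$, then $A_t(a)\ge\frac12$ and
$|A_t(a)-A_t(b)|\ge\frac18t^2|a-b|$.
\item The function $w_t(a):=2\gamma\int_t^\infty\rmd s\,A_s(a)^2$ satisfies
$w_0(a)=1$ and $\tint t\,w_t(a)=\gamma^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a real solution of $\dot y=v$, $\dot v=-ay-\gamma v$, consider the energy
$w:=ay^2+v^2$ and the usual Lyapunov function
$V:=ay^2+\frac12v^2+\frac12(v+\gamma y)^2$. Then
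\begin{equation}\label{eq:lyap}
 \dot w=-2\gamma v^2\,,\qquad \dot V=-\gamma w\,,\qquad \tfrac12w\le V\le Cw\,.
\end{equation}
Hence $\dot V\le-cV$, and there is $\delta_0>0$ with
$\norm{\rme^{tB(a)}}\le C\rme^{-2\delta_0t}$ on $I$.

Now take $(y_0,v_0)=(0,1)$, so that $v_t=A_t(a)$ and $w_0=V_0=1$. Integrating the
two identities in \eqref{eq:lyap} gives item 3. By Duhamel's formula,
\begin{equation}
 \partial_aA_t(a)=-\int_0^t\!\rmd s\,v_{t-s}\,y_s\,.
\end{equation}
This is bounded by $Ct\rme^{-2\delta_0t}\le C\rme^{-\delta_0t}$, which completes
item 1. Since $v_0=1$ and $|\dot v|\le C$, there is $s_0>0$ such that
$v_t\ge\frac12$, and hence $y_t\ge t/2$, for $t\le s_0$. For these times
$-\partial_aA_t(a)\ge t^2/8$ throughout $I$, and item 2 follows.
\end{proof}

Taking the Fourier transform in $x$ turns \eqref{eq:renewal} into the scalar
equations
\begin{equation}\label{eq:modes}
 \FT T(k)=\FT g(k)+\FT p(k)*\FT T(k)\,,\qquad k\in\Lambda_L^*\,.
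\end{equation}
We compare each of them with the one at $k=0$, and therefore set
\begin{equation}
 \rho_t:=\FT p_t(0)\,,\qquad \ell_t(k):=\rho_t-\FT p_t(k)\,,\qquad
 \FT D(k):=\gamma\tint t\,\ell_t(k)\,.
\end{equation}
By \eqref{eq:defs} and the symmetry of $p$, the operator $D$ acts in Fourier space
as multiplication by $\FT D(k)$.

\begin{lemma}\label{th:kernel}
For all $L\ge1$, $k\in\Lambda_L^*$ and $t\ge0$:
\begin{enumerate}
\item $|\FT p_t(k)|\le\rho_t\le C\rme^{-\delta_0t}$, $\tint t\,\rho_t=1$, and
$\tint t\,\bar\rho_t=\gamma^{-1}$. In particular, $0\le\FT D(k)\le2\gamma$.
\item $|\FT g_t(k)|\le CE_L\rme^{-\delta_0t}$ and $|\FT\tau(k)|\le\FT\tau(0)=E_L$.
\item $0\le\ell_t(k)\le C\FT D(k)\rme^{-\delta_0t}$ and
$\norm{\FT p(k)}_{1,0}\le1-c\FT D(k)$.
\item There is $L_0$ such that $\FT D(k)\ge ck^2$ whenever $L\ge L_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Abbreviate $a=\FT\Phi(k')$ and $b=\FT\Phi(k'-k)$. Since $\FT\Phi$ is even,
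\eqref{eq:gp} gives
\begin{equation}\label{eq:phat}
 \FT p_t(k)=2\gamma\kint k'\,A_t(a)A_t(b)\,,\qquad
 \rho_t=2\gamma\kint k'\,A_t(a)^2=2\gamma\kint k'\,A_t(b)^2\,.
\end{equation}
Item 1 follows from this, from $p\ge0$, and from Lemma \ref{th:osc}.

By pinning, $|X|^2\le CH_L(X)$. Lemma \ref{th:osc} and Parseval's identity thus
give $\sum_xg_{t,x}\le CE_L\rme^{-\delta_0t}$. Moreover,
$\partial_tH_L(\rme^{tB_L}X(0))=-\gamma\sum_x\tilde v_x(t)^2$, and integration
yields $\sum_x\tau_x=E_L$. As $g$ and $\tau$ are nonnegative, item 2 follows.

By \eqref{eq:phat},
\begin{equation}
 \ell_t(k)=\gamma\kint k'\,\bigl(A_t(a)-A_t(b)\bigr)^2\,.
\end{equation}
With $\sigma(k):=\kint k'\,(a-b)^2$, Lemma \ref{th:osc} therefore shows that
\begin{equation}
 0\le\ell_t(k)\le C\sigma(k)\rme^{-\delta_0t}\,,\qquad
 \int_0^{s_0}\!\rmd t\,\ell_t(k)\ge c\,\sigma(k)\,.
\end{equation}
Hence $c\sigma(k)\le\FT D(k)\le C\sigma(k)$, and the first bound in item 3
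follows. For $t\le s_0$, both factors in \eqref{eq:phat} are positive, so
$|\FT p_t(k)|=\rho_t-\ell_t(k)$. For $t>s_0$ we use $|\FT p_t(k)|\le\rho_t$. Thus
$\norm{\FT p(k)}_{1,0}\le1-c\sigma(k)$, which gives the second bound.

Finally, Parseval's identity yields
$\sigma(k)=4\sum_{y\in\Lambda_L}\Phi_L(y)^2\sin^2(\pi ky)$. By connectedness there
are $y_1,\dots,y_m$ in the support of $\Phi$ and integers $n_i$ with
$\sum_in_iy_i=1$. By summability there is $L_0$ such that
$|\Phi_L(y_i)|\ge\frac12|\Phi(y_i)|$ for all $i$ and $L\ge L_0$. Since $|\sin|$ is
subadditive,
\begin{equation}
 2|k|\le|\sin(\pi k)|\le\sum_{i=1}^m|n_i|\,|\sin(\pi ky_i)|\le C\sigma(k)^{1/2}\,,
\end{equation}
and item 4 follows.
\end{proof}

The next lemma solves the equation at $k=0$ for a general source.

\begin{lemma}\label{th:zero}
There is $\delta\in(0,\delta_0/2]$, independent of $L$, such that if $j$ is
continuous, $\norm j_{\infty,\delta}<\infty$, and $f=j+\rho*f$, then
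\begin{equation}
 \Bigl\Vert f-\gamma\tint s\,j_s\Bigr\Vert_{\infty,\delta}
 \le C\norm j_{\infty,\delta}\,.
\end{equation}
\end{lemma}

\begin{proof}
We first find $\mu>0$ for which $K:=\rho-\mu\bar\rho$ has $L^1$-norm below one.
For $a\in I$, let
\begin{equation}
 F_\mu(a):=\tint t\,\bigl(w_t(a)-2\gamma A_t(a)^2/\mu\bigr)_+\,.
\end{equation}
The integrand is bounded by $C\rme^{-\delta_0t}$, so $F_\mu$ is continuous on $I$.
The function $t\mapsto A_t(a)$ is analytic and not identically zero, so its zeros
are isolated. Hence $F_\mu(a)$ decreases to $0$ as $\mu\downarrow0$. By Dini's
theorem we can fix $\mu>0$ with $F_\mu\le1/(4\gamma)$ on all of $I$. Using
$|z|=z+2(-z)_+$ and item 3 of Lemma \ref{th:osc}, we obtain
\begin{equation}
 \tint t\,\bigl|2\gamma A_t(a)^2-\mu w_t(a)\bigr|
 =1-\frac\mu\gamma+2\mu F_\mu(a)\le1-\frac\mu{2\gamma}\,.
\end{equation}
By \eqref{eq:phat}, $K$ is an average over $a$ of the functions
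$2\gamma A(a)^2-\mu w(a)$. Thus $\norm K_{1,0}\le1-\mu/(2\gamma)$ for every $L$.
Since also $|K_t|\le C\rme^{-\delta_0t}$, (F3) provides $\delta\in(0,\delta_0/2]$
such that $\norm K_{1,\delta}\le1-\mu/(4\gamma)$.

Now let $J:=\tint s\,j_s$. Convolving $f=j+\rho*f$ with $1$ and using
$1*\rho=1-\bar\rho$ gives $\bar\rho*f=J-\bar\jmath$. Therefore
\begin{equation}
 f=j+\mu(J-\bar\jmath)+K*f\,.
\end{equation}
We substitute $f=\gamma J+r$. Since $1*K=1-\mu/\gamma-\bar K$, the constant terms
cancel, leaving
\begin{equation}
 r=\bigl(j-\mu\bar\jmath-\gamma J\bar K\bigr)+K*r\,.
\end{equation}
The term in parentheses is bounded by $C\norm j_{\infty,\delta}\,\rme^{-\delta t}$,
and (F2) finishes the proof.
\end{proof}

We can now estimate every Fourier mode.

\begin{proposition}\label{th:modeprop}
There is $c_0\in(0,\frac12]$ such that for all $L\ge1$, $k\in\Lambda_L^*$ and
$t\ge0$
\begin{align}
 |\FT T_t(k)|&\le CE_L\,\rme^{-c_0\FT D(k)t}\,,\label{eq:mode1}\\
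 \bigl|\FT T_t(k)-\rme^{-t\FT D(k)}\FT\tau(k)\bigr|&\le
 CE_L\Bigl(\rme^{-\delta t}+\FT D(k)\,\rme^{-c_0\FT D(k)t}\Bigr)\,.\label{eq:mode2}
\end{align}
\end{proposition}

\begin{proof}
Fix $k$ and omit it from the notation. If $\FT D=0$, then $\FT p=\rho$ by Lemma
\ref{th:kernel}, and both claims follow from Lemma \ref{th:zero} with $j=\FT g$.
Assume then that $\FT D>0$, and set $\beta:=c_0\FT D$. Since $\FT D\le2\gamma$, we
have $\beta\le\frac12\min(\delta,\FT D)$ for small enough $c_0$.

\emph{A crude bound.} By Lemma \ref{th:kernel} and (F3),
$\norm{\FT p}_{1,\beta}\le1-c\FT D+C\beta$. Decreasing $c_0$, independently of $k$
and $L$, makes this at most $1-\frac12c\FT D$. Then \eqref{eq:modes} and (F2) give
\begin{equation}\label{eq:crude}
 \norm{\FT T}_{\infty,\beta}\le CE_L/\FT D\,.
\end{equation}

\emph{Comparison with $k=0$.} Let $f$ and $h$ solve $f=\FT g+\rho*f$ and
$h=\ell+\rho*h$. Both $\FT T$ and $f-h*\FT T$ solve the equation
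$u=(\FT g-\ell*\FT T)+\rho*u$, so they are equal by (F2). Lemmas \ref{th:kernel}
and \ref{th:zero} show that
\begin{equation}\label{eq:rem}
 f=\FT\tau+r_1\,,\quad h=\FT D+r_2\,,\qquad
 \norm{r_1}_{\infty,\delta}\le CE_L\,,\quad
 \norm{r_2}_{\infty,\delta}\le C\FT D\,.
\end{equation}
Hence $\FT T$ satisfies the integrated diffusion equation with a remainder,
\begin{equation}
 \FT T+\FT D\,(1*\FT T)=\FT\tau+r\,,\qquad r:=r_1-r_2*\FT T\,.
\end{equation}
The function $\eta_t:=\rme^{-t\FT D}$ obeys $\eta+\FT D\,(1*\eta)=1$, so the
solution of this equation is $\FT T=\FT\tau\eta+r-\FT D\,\eta*r$. In other words,
\begin{equation}
 \FT T-\FT\tau\eta-r_1=-\FT D\,\eta*r_1-r_2*\FT T+\FT D\,\eta*r_2*\FT T\,.
\end{equation}
From $\beta\le\FT D/2$ we get $\norm\eta_{\infty,\beta}\le1$ and
$\norm{\FT D\eta}_{1,\beta}\le2$. From $\beta\le\delta/2$ and \eqref{eq:rem} we get
$\norm{r_1}_{1,\beta}\le CE_L$ and $\norm{r_2}_{1,\beta}\le C\FT D$. Therefore, by
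(F1),
\begin{equation}\label{eq:gain}
 \norm{\FT T-\FT\tau\eta-r_1}_{\infty,\beta}
 \le C\FT D\,\bigl(E_L+\norm{\FT T}_{\infty,\beta}\bigr)\,.
\end{equation}

\emph{Two applications of \eqref{eq:gain}.} By \eqref{eq:crude} and
$\FT D\le2\gamma$, the right hand side of \eqref{eq:gain} is at most $CE_L$. Since
also $\norm{\FT\tau\eta+r_1}_{\infty,\beta}\le CE_L$, we conclude that
$\norm{\FT T}_{\infty,\beta}\le CE_L$, which is \eqref{eq:mode1}. With this
improved bound, the right hand side of \eqref{eq:gain} is at most $C\FT DE_L$.
Together with the bound for $r_1$ in \eqref{eq:rem}, this is \eqref{eq:mode2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence and uniqueness follow by applying (F2) to \eqref{eq:modes}. Let
$L\ge L_0$. By Lemma \ref{th:kernel} there is $d\in(0,\delta]$, independent of
$L$, such that $c_0\FT D(k)\ge dk^2$. Write $\varepsilon:=dtL^{-2}$.

We invert the Fourier transform, using \eqref{eq:mode1} for $k=n/L\ne0$ and
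\eqref{eq:mode2} for $k=0$, where $\FT D(0)=0$ and $\FT\tau(0)=E_L$. This gives
\begin{equation}
 |T_{t,x}-\mathcal E|\le
 C\mathcal E\Bigl(\rme^{-\delta t}+\sum_{n=1}^\infty\rme^{-\varepsilon n^2}\Bigr)\,.
\end{equation}
Here $\rme^{-\delta t}\le\rme^{-\varepsilon}$, and $n^2\ge2n-1$ bounds the sum by
$\rme^{-\varepsilon}/(1-\rme^{-2\varepsilon})$. This proves \eqref{eq:main1}.

For the second estimate we use \eqref{eq:mode2} for all $k$. Its last term
vanishes at $k=0$. For $k=n/L\ne0$ it is bounded by means of
$\FT D\rme^{-c_0\FT Dt}\le Ct^{-1}\rme^{-c_0\FT Dt/2}
\le Ct^{-1}\rme^{-\varepsilon n^2/2}$. Thus
\begin{equation}
 \bigl|T_{t,x}-(\rme^{-tD}\tau)_x\bigr|\le
 C\mathcal E\Bigl(L\rme^{-\delta t}
 +\frac1t\sum_{n=1}^\infty\rme^{-\varepsilon n^2/2}\Bigr)\,.
\end{equation}
The sum is at most
$\tint z\,\rme^{-\varepsilon z^2/2}\le CLt^{-1/2}$, and
$\rme^{-\delta t}\le Ct^{-3/2}$. This proves \eqref{eq:main2}.
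\end{proof}

\section{On the initial profile and the assumptions}
\label{sec:remarks}

The profile $\tau$ in \eqref{eq:main2} is not unique. It may be replaced by any
$\tau'$ with $|\FT{\tau'}(k)-\FT\tau(k)|\le CE_Lk^2$. Indeed, by item 4 of Lemma
\ref{th:kernel}, the resulting change is absorbed by the last term of
\eqref{eq:mode2}.

This covers the particular profile constructed in \cite{L14}, under the
hypotheses made there. That profile is
$\FT{\tau'}(k)=\gamma^{-1}a(k)\FT\tau(k)$, where $a(k)$ is bounded and vanishes
outside a fixed neighbourhood of $k=0$. Inside the neighbourhood,
$1/a(k)=\tint s\,s\,\rme^{sR(k)}\FT p_s(k)$ with $0\le R(k)\le Ck^2$
\cite[Proposition 4.9]{L14}. Since $\tint s\,s\rho_s=\gamma^{-1}$, the exponential
bounds on $p$ in that paper give $a(k)=\gamma+O(k^2)$. This comparison plays no
part in the proof of Theorem~\ref{th:main}.

Connectedness cannot be omitted. If $\Phi$ is supported in $n\Z$ with $n\ge2$, and
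$n$ divides $L$, then the chain splits into $n$ noninteracting sublattices. If all
the energy starts on one of them, the others stay at temperature zero, and
\eqref{eq:main1} fails for large $t$.

\appendix
\section{Scalar convolution equations}
\label{sec:volterra}

We verify the facts (F1)--(F3) of Sec.~\ref{sec:Tprofile}. The first follows by
writing $\rme^{\beta t}=\rme^{\beta s}\rme^{\beta(t-s)}$ in the convolution
integral.

For (F2), suppose that $|K|\le M$ on $[0,t]$. Then
$|K^{*n}*j|\le\frac{(Mt)^n}{n!}\sup_{[0,t]}|j|$ on this interval. Hence
$f:=j+\sum_{n\ge1}K^{*n}*j$ converges locally uniformly and is a continuous
solution. The difference $u$ of two solutions satisfies $u=K^{*n}*u$ for all $n$,
and so vanishes by the same estimate. The norm bound follows by applying (F1) to
each term of the series.

For (F3), we use $\rme^{\beta t}-1\le\beta t\,\rme^{\delta_0t/2}$ and
$\tint t\,t\,\rme^{-\delta_0t/2}=4\delta_0^{-2}$.

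\end{document}
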